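\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Jj}{\mathcal J}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sens}{\mathfrak s}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\av}{{\rm av}}
\newcommand{\vip}{\vskip5pt}

\title{The two-species Keller-Segel particle system in the plane:\\ convergence up to blow-up with the optimal mollification exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

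\begin{document}
\maketitle

\begin{abstract}
We study Stevens' particle approximation of the doubly parabolic Keller-Segel equation in the plane. In this model, $N$ cells emit chemoattractant particles at a rate proportional to $M$ and sense them through a mollifier of width $\sqrt\e$. We prove that chaos propagates, for every value of the sensitivity and up to the blow-up time, as soon as $\e\to0$ and $NM\e^{1+\sigma}\geq1$ for some $\sigma>0$. An example shows that the exponent $1$ cannot be lowered. The best exponent known so far was $3$, for a small sensitivity and along subsequences. We also obtain, for every sensitivity, solutions of the one-species system without cutoff which converge to the equation up to its blow-up time.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
In chemotaxis, cells climb the gradient of a chemical that they secrete themselves. Keller and Segel~\cite{KS} described this by a system of P.D.E.s, and Stevens~\cite{St} proposed a microscopic model in which the cells and the chemical are both made of particles. A cell can only sense a cloud of particles by averaging it over some small distance. We ask how small this distance may be, and how strong the attraction, for the microscopic model to remain governed by the P.D.E.

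\paragraph{The Keller-Segel equation.}
Given $\chi>0$, $\theta>0$ and $\lambda\geq0$, the cell density $\rho$, of mass $1$, and the chemical concentration $c$ solve
\begin{equation}\label{KS}
\partial_t\rho=\Delta\rho-\chi\nabla\cdot(\rho\nabla c),\qquad \theta\partial_tc=\Delta c-\lambda c+\rho\qquad\text{in }(0,\infty)\times\R^2.
\end{equation}
For regular data, there is a bounded solution on a maximal interval $[0,T^*)$. By the estimates of Calvez-Corrias~\cite{CC}, see also Carrapatoso-Mischler~\cite{CM}, $T^*=\infty$ if $\chi<8\pi$, provided $\int\log(1+|x|^2)\rho_0(x)\dd x<\infty$ and $c_0\in H^1$. For particle approximations of the parabolic-elliptic case $\theta=0$, which we do not consider, see~\cite{FJ,BJW,Ta}.

\paragraph{The two-species system and the results of~\cite{St,FT2}.}
Each of the $N$ cells emits particles at rate $M/\theta$. These particles diffuse and die, and each of them carries a mass of order $1/(NM)$. A cell follows the gradient of their empirical measure, smoothed at scale $\sqrt\e$.

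Stevens proved convergence to a smooth solution of~\eqref{KS} for $M$ fixed, under conditions implying $N\e^{15}\to\infty$; see the account in~\cite{FT2}. The closest work to ours is that of Fournier-Toma\v sevi\'c~\cite{FT2}. They assume that $\e\to0$, that
$$
NM\e^{3+\sigma}\to\infty\quad\text{and}\quad NM^{1+\sigma}\e^{2+\sigma}\to\infty\quad\text{for some }\sigma\in(0,1/2],
$$
and that $\chi$ is below an explicit threshold $\chi_\theta^*$, for which they show $\chi_1^*\geq1.39$. They prove that the empirical measures are tight and that their limit points solve the martingale problem associated with~\eqref{KS}. They suggest that $NM\e^2\to\infty$ might suffice, this being the condition for the smoothed empirical gradient to converge pointwise. They also expect their threshold to be replaceable by $8\pi$.

\paragraph{The one-species system.}
Integrating out the chemical leads to a system in which each cell interacts, singularly, with the past of the others~\cite{TT}. It was treated in dimension one in~\cite{JTT}. In the plane, \cite{FT1} proves existence and convergence along subsequences for $\chi<\chi^*_\theta$, and~\cite{FT2} obtains it as a limit $M\to\infty$ of the two-species system in the same range. When the most recent past is cut off, convergence rates are known for a logarithmic cutoff~\cite{CWY}. Very recently, Hu-Yang-Chen-Zhang~\cite{HYCZ} obtained rates for a cutoff $N^{-\beta}$ with $\beta<1/3$, for any $\chi$, on any interval where the solution is regular.

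\paragraph{First main result (informal).}
Let $\chi>0$ be arbitrary and $T<T^*$. If
\begin{equation}\label{cond}
\e\to0\quad\text{and}\quad NM\e^{1+\sigma}\geq1\quad\text{for some }\sigma>0,
\end{equation}
then, as $N\to\infty$, each cell converges uniformly on $[0,T]$ to the nonlinear process driven by the same Brownian motion. No subsequence is extracted, and the convergence is global in time when $\chi<8\pi$. Letting $M\to\infty$ first, we obtain the same conclusion for solutions of the one-species system without any cutoff.

\paragraph{Second main result (informal).}
Take $M=1$ and $\e=N^{-\alpha}$. The range $\alpha<1/3$ is covered by~\cite{FT2}, the range suggested there is $\alpha<1/2$, and~\eqref{cond} reads $\alpha<1$. For every $\alpha>1$, we give an example in which the above convergence fails, because the cells are captured by individual chemoattractant particles.

\paragraph{Discussion.}
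Heuristically, the potential felt by a cell has fluctuations of size $(NM\e)^{-1/2}$, while its gradient has fluctuations of size $(NM\e^2)^{-1/2}$. Under~\eqref{cond}, the drift may therefore diverge, and only its time integral converges.

The proof has two parts. First, as long as no small ball contains a noticeable fraction of the cells, their mutual attraction is a small perturbation at every scale, whatever $\chi$. This is a particle counterpart of the $\e$-regularity principle for~\eqref{KS}, see~\cite{NSS}. Second, we average the fluctuating part of the drift scale by scale, exploiting its antisymmetry under reflections. This is in the spirit of the renormalization of random walks in dynamic environments~\cite{BK}. We borrow the notion of stochastic domination from~\cite{EKY}, a smoothing argument from~\cite{FP}, and the final compactness scheme from~\cite{FJ,FT1,FT2}.

Let us say what is not proved. We expect the exact condition to be $NM\e\to\infty$, but the window $NM\e=\e^{o(1)}$ remains open, and we give no rate. The counterexample uses a particular mollifier and a large $\theta$, and it refutes the coupled convergence, not convergence in law. Our assumptions on $\rho_0$, $c_0$ and the mollifier are stronger than those of~\cite{FT2}. Finally, for $N$ fixed, our one-species solutions are only built up to a stopping time, whereas those of~\cite{FT1,FT2} are global when $\chi<\chi^*_\theta$.

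\paragraph{Plan of the paper.}
Section~\ref{smain} contains the statements and Section~\ref{spre} some tools. The two parts of the proof occupy Sections~\ref{sest} and~\ref{sav}. We pass to the limit in Section~\ref{slim} and build the counterexample in Section~\ref{sopt}. Two technical lemmas are proved in Appendix~\ref{app}.

\section{Main results}\label{smain}

We write $\BB(x,r)$ for the open ball, and set $p_0=\delta_0$,
$$
p_t(x)=\frac{e^{-|x|^2/(4t)}}{4\pi t},\qquad Q_t=e^{-\lambda t/\theta}p_{t/\theta},\qquad K_t=\theta^{-1}Q_t .
$$

\begin{assumption}\label{as}
The function $\rho_0$ is a bounded probability density, $c_0\geq0$ is integrable, bounded and Lipschitz continuous, and $\phi$ is an even probability density in the Schwartz class. We set $\phi_\e(x)=\e^{-1}\phi(\e^{-1/2}x)$.
\end{assumption}

\paragraph{The nonlinear process.}
A bounded solution on $[0,T]$ is a weakly continuous family of uniformly bounded probability densities $\rho_t$ which starts from $\rho_0$ and weakly solves the first equation of~\eqref{KS}, with $c_t=Q_t*c_0+\int_0^tK_{t-s}*\rho_s\,\dd s$. It is unique (see Step~3 in Section~\ref{slim}), and $T^*$ is the supremum of the times $T$ for which it exists.

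For $T<T^*$, the field $\bar\beta_t=\chi\nabla c_t$ is bounded, and it is log-Lipschitz with a constant $Ct^{-1/2}$. By Osgood's lemma, the equation $x_t=w_t+\int_0^t\bar\beta_s(x_s)\dd s$ has a unique solution for each continuous path $w$, and this solution depends continuously on $w$. Given independent $\rho_0$-distributed variables $X_0^i$ and planar Brownian motions $B^i$, we define
$$
\bar X^i_t=X_0^i+\sqrt2B^i_t+\int_0^t\bar\beta_s(\bar X^i_s)\dd s.
$$
These processes are i.i.d. Their law $\Q$ has time marginals $\rho_t$.

\paragraph{The two-species system.}
This is the system of~\cite{FT2}. Fix $N\geq2$, $M>0$ and $\e\in(0,1]$, and put $n=(N-1)M$. At time $0$ there are $\lfloor n\|c_0\|_1\rfloor$ chemoattractant particles, simply called particles below, which are i.i.d. with density $c_0/\|c_0\|_1$. Each cell emits a particle at its own position whenever its Poisson clock, of rate $M/\theta$, rings. Each particle moves as $\sqrt{2/\theta}$ times a Brownian motion and dies at rate $\lambda/\theta$. All these sources of randomness are independent.

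Let $n\nu^i_t$ be the counting measure of the particles alive at time $t$ that were not emitted by cell $i$. The cells solve
\begin{equation}\label{2S}
X^i_t=X^i_0+\sqrt2B^i_t+\chi\int_0^t\nabla\phi_\e*\nu^i_s(X^i_s)\dd s,\qquad i=1,\dots,N.
\end{equation}
The system is well posed and exchangeable. We set $\mu^N=\frac1N\sum_i\delta_{(X^i_t)_{t\leq T}}$, with marginals $\mu^N_t$. Given $m,r_0\in(0,1)$, the concentration time is
\begin{equation}\label{tau}
\tau=T\wedge\inf\{t:\Psi(\mu^N_t)\geq m\},\quad\text{where}\quad
\Psi(\mu)=\sup_{x}\int\Big[1\wedge\Big(2-\frac{|y-x|}{r_0}\Big)_+\Big]\mu(\dd y).
\end{equation}

\paragraph{The one-species system.}
It consists of the following equations, in which the integrals are required to converge absolutely:
\begin{equation}\label{1S}
X^i_t=X^i_0+\sqrt2B^i_t+\chi\int_0^t\Big(\nabla Q_s*c_0(X^i_s)+\frac1{N-1}\sum_{j\neq i}\int_0^s\nabla K_{s-u}(X^i_s-X^j_u)\dd u\Big)\dd s.
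\end{equation}

\paragraph{Main results.}
Let $\Aa_\sigma=\{(N,M,\e):N\geq2,\ M>0,\ \e\in(0,1],\ NM\e^{1+\sigma}\geq1\}$.

\begin{theorem}\label{main}
Grant Assumption~\ref{as}. Fix any $\chi>0$, $\theta>0$, $\lambda\geq0$, $T<T^*$ and $\sigma>0$. One can choose $m$ and $r_0$ in~\eqref{tau} so that the following holds.
\vip
(i) If $(N,M_N,\e_N)\in\Aa_\sigma$ and $\e_N\to0$ as $N\to\infty$, then $\PP(\tau=T)\to1$ and
\begin{equation}\label{conv}
\sup_{t\in[0,T]}|X^1_t-\bar X^1_t|\to0\quad\text{in probability.}
\end{equation}
Consequently, $\mu^N\to\Q$ in probability.
\vip
(ii) Fix $N\geq2$ and let $(N,M_k,\e_k)\in\Aa_\sigma$ with $\e_k\to0$. The family $((X^i_{\cdot\wedge\tau},B^i)_{i\leq N},\tau)$ is tight, and each of its limit points solves~\eqref{1S} on $[0,\tau]$. If such a limit point is chosen for each $N$, in any way, the conclusions of (i) hold for these solutions as $N\to\infty$.
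\end{theorem}

\begin{theorem}\label{opt}
Grant Assumption~\ref{as} with $c_0\neq0$ and with $\phi$ proportional to $e^{-1/(1-|x|^2)}\1_{\{|x|<1\}}$. Let $\alpha>1$, $M_N=1$, $\e_N=N^{-\alpha}$, $\chi>0$, $\lambda\geq0$ and $\theta\geq2+4\alpha/(\alpha-1)$. Then~\eqref{conv} fails for every $T\in(0,T^*)$.
\end{theorem}

\section{Preliminaries}\label{spre}

All times are taken in $[0,T]$. We let $(\Ff_t)$ be the natural filtration of the initial positions and of the noises, with the usual conditions, and write $\E_t=\E[\,\cdot\,|\Ff_t]$. Constants never depend on $(N,M,\e)$, and $\e$ is assumed small. We fix an integer $J\geq3+200/\sigma$ and set
$$
L=\e^{-1/J},\qquad\gamma=2-2/J\in(1,2),\qquad\Lambda=n\e,\qquad\kappa=\Lambda^{-1/2}.
$$
On $\Aa_\sigma$ we have $\Lambda\geq\e^{-\sigma}/2$, whence $\kappa\leq L^{-50}$.

\paragraph{The stopped system.}
Until the end of Section~\ref{slim}, {\it emission is switched off after time $\tau$}. This changes nothing on $[0,\tau]$. Let $c_0^n=c_0\lfloor n\|c_0\|_1\rfloor/(n\|c_0\|_1)$, with $c_0^n=0$ if $c_0=0$, and
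$$
\mu^{(i)}_t=\frac{\1_{\{t<\tau\}}}{N-1}\sum_{j\neq i}\delta_{X^j_t},\qquad
\bar\nu^i_t=Q_t*c_0^n+\int_0^tK_{t-s}*\mu^{(i)}_s\dd s.
$$
By definition of $\tau$, we have $\mu^{(i)}_t(\BB(x,r_0))\leq2m$ for all $t$ and $x$. We split~\eqref{2S} as
$$
X^i_t=X^i_0+\sqrt2B^i_t+\int_0^t\beta^i_s\dd s+I^i_t,
$$
with the compensated drift and the fluctuation
$$
\beta^i_t=\chi\nabla\phi_\e*\bar\nu^i_t(X^i_t),\qquad I^i_t=\chi\int_0^t\nabla\phi_\e*(\nu^i_s-\bar\nu^i_s)(X^i_s)\dd s.
$$
The influence of the other cells will be measured by
$$
G^i_t=\frac1{\e+t}+\int_0^t\!\!\int\frac{\mu^{(i)}_s(\dd y)\,\dd s}{(\e+t-s+|X^i_t-y|^2)^2}.
$$

\paragraph{Stochastic domination.}
A random variable $R$ is {\it negligible} if $\E|R|^q=O(\e^k)$ for all $q,k\geq1$. An event is negligible if its indicator is. We write $U\prec V$ if $(|U|-\e^{-\eta}V)_+$ is negligible for each $\eta>0$. These bounds are always uniform in $(N,M,\e)$ and in deterministic parameters such as times.

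For variables whose $L^q$ norms grow at most polynomially in $1/\e$, the relation $\prec$ is transitive and absorbs powers of $\log(1/\e)$. It is preserved by sums, products, conditional expectations, time integrals, and maxima over polynomially many indices.

\paragraph{An exponential martingale.}

\begin{lemma}\label{expo}
For all $t$ and all bounded $f$,
$$
\E\Big[\exp\Big(n\langle\nu^1_t,f\rangle-n\langle\bar\nu^1_t,e^f-1\rangle\Big)\Big|X^1_0\Big]\leq1.
$$
This also holds without stopping the emission, or if only the particles born before a given time are counted in $\nu^1$ and $\bar\nu^1$.
\end{lemma}

\begin{proof}
Set $g_s=Q_{t-s}*(e^f-1)$. Each particle $Y$ gives a martingale $1+g_s(Y_s)\1_{\{Y\text{ alive}\}}$, and these martingales are orthogonal. Births occur at rate $n\theta^{-1}\mu^{(1)}_s(\dd y)$. Hence, with $Y$ running over the particles counted in $\nu^1_s$,
$$
\prod_Y(1+g_s(Y_s))\,\exp\Big(-\frac n\theta\int_0^s\langle\mu^{(1)}_u,g_u\rangle\dd u\Big)
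$$
is a nonnegative local martingale. Since $1+z\leq e^z$, its initial mean is at most $\exp(n\langle c_0^n,g_0\rangle)$. Evaluating at $s=t$ gives the claim, and the variants are proved in the same way.
\end{proof}

\paragraph{Some known inequalities.}
Khasminskii's lemma states that if $\xi\geq0$ is adapted and $\E_s\int_s^t\xi\leq A$ for all $s\in[u,t]$, then $\E_u(\int_u^t\xi)^q\leq q!A^q$ for all integers $q\geq1$. The dual form of Doob's inequality states that $\|\int\E_t\xi_t\,\dd t\|_q\leq q\|\int\xi_t\,\dd t\|_q$ for any $\xi\geq0$. Girsanov's theorem always applies below, because the drifts are bounded once the emission clocks are given.

We also need a theorem of Roos~\cite[Sections~2 and~3]{Ro}. Consider finitely many independent points, whose laws restricted to a set $\BB$ have sub-probability densities $q_a$, and put $\pi=\sum_aq_a$. Then the total variation distance between the point process they form in $\BB$ and the Poisson process of intensity $\pi$ is at most
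\begin{equation}\label{roos}
8\sum_a\int_\BB\frac{q_a^2}\pi\leq8|\BB|\max_a\|q_a\|_\infty.
\end{equation}
Finally, two Poisson processes of intensities $\pi$ and $\pi'$ are at total variation distance at most $\|\sqrt\pi-\sqrt{\pi'}\|_2$, by the formula for their Hellinger affinity.

\paragraph{Microscopic units.}
In Sections~\ref{sav} and~\ref{sopt}, we follow cell $1$ and drop its index. We measure lengths in units of $\sqrt\e$ and times in units of $\e$, keeping the same letters. All the formulas above then hold with $(\e,n,\lambda,c_0,T)$ replaced by $(1,\Lambda,\lambda\e,c_0(\sqrt\e\,\cdot),T/\e)$. The quantities $\int G_t\dd t$ and $|I_v-I_u|/\sqrt{v-u}$ are unchanged.

The counting measure $\omega_t=\Lambda\nu_t$ receives births at rate $\theta^{-1}\Lambda\mu_t(\dd y)$, and the drift of the cell is $f_0(X_t,\omega_t)$, where
$$
f_0(x,\omega)=\chi\Lambda^{-1}\nabla\phi*\omega(x).
$$
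The total number of particles involved is $\prec\Lambda/\e$, so that $\sup_t|X_t-X_0|\prec\e^{-2}$. Moreover, if $\ell\geq1$ and $0\leq f(x)\leq(1+|x|^2/\ell)^{-2}$, then $\|f*K_s\|_\infty\leq C\min(1,\ell/s)$, whence
\begin{equation}\label{dens}
\|f*\bar\nu_t\|_\infty\leq C\ell\log(1/\e).
\end{equation}

\section{Main estimates on the compensated drift}\label{sest}

This section is written in the original units. For $h\in[\e,1]$, consider the property
\begin{equation}
\sup_{0<v-u\leq h}\frac{|I^1_v-I^1_u|}{\sqrt{v-u}}\prec L^{-1}.\tag{$H_h$}
\end{equation}

\begin{proposition}\label{apriori}
There is $m>0$ such that the following holds for every $r_0$. Under $(H_h)$,
\begin{equation}\label{ap1}
\int_u^{u+w}|\beta^1_t|\dd t\prec\sqrt w\quad\text{and}\quad\int_u^{u+w}G^1_t\dd t\prec L\qquad\text{for }w\leq h.
\end{equation}
Under $(H_1)$, the process $X^1$ is tight along any sequence with $\e\to0$, and for $s\leq t$ and $r>0$,
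\begin{gather}
\PP(|X^1_t-X^2_s|\leq r)\leq Cr^\gamma t^{-\gamma/2}+C\e,\label{ap2}\\
\PP(|X^1_t-X^2_t|+|X^1_t-X^3_t|\leq r)\leq Cr^{7/2}+C\e\qquad(N\geq3).\label{ap3}
\end{gather}
\end{proposition}

\begin{proof}
{\it Step 1.} Let $\delta>0$ be small, depending only on $\gamma$. Let $S_i$ be the infimum of the times $v$ such that $|I^i_v-I^i_u|>\delta\sqrt{v-u}$ for some $u\in[v-h,v)$. Let $S_*$ be the first time by which at least $\e(N-1)$ of the times $S_j$ have occurred. By $(H_h)$, exchangeability and Markov's inequality, the event $\{S_i\wedge S_*\leq T\}$ is negligible. Set
$$
\hat\beta^i_t=\beta^i_t\1_{\{t<S_i\wedge S_*\}},\qquad\hat X^i_t=X^i_0+\sqrt2B^i_t+\int_0^t\hat\beta^i_s\dd s+I^i_{t\wedge S_i\wedge S_*},
$$
and introduce the local mass
$$
\mm^i_t(r)=\1_{\{t<S_i\wedge S_*\}}\,r^{-2}\int_{(t-r^2)_+}^t\mu^{(i)}_u(\BB(X^i_t,r))\dd u.
$$
It is at most $1$, and at most $2m$ if $r\leq r_0$. By definition of $S_*$,
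\begin{equation}\label{m1}
\mm^i_t(r)\leq\e+\frac1{N-1}\sum_{j\neq i}r^{-2}\int_{(t-r^2)_+}^t\1_{\{|\hat X^i_t-\hat X^j_u|\leq r\}}\dd u.
\end{equation}
Since $\nabla c_0$ is bounded, \eqref{k1} and a dyadic decomposition give
\begin{equation}\label{m2}
|\hat\beta^i_t|\leq C+C\sum_r\frac{\mm^i_t(r)}r,\qquad G^i_t\1_{\{t<S_i\wedge S_*\}}\leq\frac1{\e+t}+C\sum_r\frac{\mm^i_t(r)}{r^2},
\end{equation}
where $r$ runs over $\{2^k\sqrt\e:k\geq0\}$.
\vip
{\it Step 2.} We find $m$ and $h_0\in(0,1]$ such that, for $w=h\wedge h_0$,
\begin{equation}\label{boot}
\E_s\int_s^t|\hat\beta^i_u|\dd u\leq\delta\sqrt{t-s}\qquad\text{for all $i$, whenever }t-s\leq w.
\end{equation}
This is true for $w$ very small, because $|\hat\beta^i|\leq C\e^{-1/2}$. It thus suffices to pass from $w$ to $2w$, when $2w\leq h\wedge h_0$.

Cutting intervals in two, we get~\eqref{boot} for $t-s\leq2w$, with $\sqrt2\delta$ in place of $\delta$. By Khasminskii's lemma,
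\begin{equation}\label{kh}
\E_s\Big(\int_s^t|\hat\beta^i_u|\dd u\Big)^q\leq q!\big(\delta\sqrt{2(t-s)}\big)^q.
\end{equation}
If $\delta$ is small enough, Lemma~\ref{ball} therefore applies on $[s,t]$ to $Z_v=\hat X^i_v-\hat X^j_{v\wedge u}$, for any $u\leq t$ and $j\neq i$. It gives
\begin{equation}\label{pair}
\PP(|\hat X^i_t-\hat X^j_u|\leq r\,|\,\Ff_s)\leq C(r/\sqrt{t-s})^\gamma.
\end{equation}
By~\eqref{m1} and~\eqref{m2}, and since $\gamma>1$,
$$
\E_s|\hat\beta^i_t|\leq C_{r_0}+C\sum_r\frac1r\min\Big\{m,\Big(\frac r{\sqrt{t-s}}\Big)^\gamma\Big\}\leq C_{r_0}+\frac{C_1m^{1-1/\gamma}}{\sqrt{t-s}},
$$
where $C_1$ depends neither on $m$ nor on $r_0$. We choose $m$ such that $4C_1m^{1-1/\gamma}\leq\delta$, and then $h_0$ such that $2C_{r_0}\sqrt{h_0}\leq\delta$. Integrating in $t$ yields~\eqref{boot} for $2w$.
\vip
{\it Step 3.} We now have~\eqref{kh} and~\eqref{pair} for $t-s\leq h\wedge h_0$. Since $\sum_rr^{\gamma-2}\leq CL$, \eqref{m1} and~\eqref{m2} give
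$$
\E_s[G^i_t\1_{\{t<S_i\wedge S_*\}}]\leq(\e+t)^{-1}+CL(t-s)^{-\gamma/2}.
$$
The time integral of the right-hand side is at most $CL$. Khasminskii's lemma and~\eqref{kh} prove~\eqref{ap1} for $w\leq h\wedge h_0$, and the general case follows by splitting the interval.

Let now $h=1$. By~\eqref{kh} and Kolmogorov's criterion, $\hat X^1$ is tight, hence so is $X^1$. We get~\eqref{ap2} from~\eqref{pair} by conditioning at time $t_0=(t-h_0)_+$.

Finally, we apply Lemma~\ref{ball} on $[t_0,t]$ to $Z=(\hat X^1-\hat X^2,\hat X^1-\hat X^3)$, with $d=4$, $\alpha'=7/2$ and $\alpha=15/4$. The quantity $\E(t-t_0+|Z_{t_0}|^2)^{-\alpha/2}$ is bounded, either because $t-t_0=h_0$, or because $t_0=0$ and $Z_0$ has a bounded density on $\R^4$. This gives~\eqref{ap3}.
\end{proof}

\section{Averaging the fluctuating drift}\label{sav}

\begin{proposition}\label{aver}
With $m$ as in Proposition~\ref{apriori} and any $r_0$, the property $(H_1)$ holds on $\Aa_\sigma$.
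\end{proposition}

We work in microscopic units. We will build smaller and smaller functions $F_j$ of the cell and of the nearby particles, such that $F_0$ is nearly the drift and $F_{j+1}$ nearly predicts the value of $F_j$ some time later. For a function $F(x,\omega)$, we write $F(t)=F(X_t,\omega_t)$.

\paragraph{Construction of the predictors.}
Put $D=L^{1/(3J)}$ and, for $0\leq j\leq J$,
$$
\ell_j=L^j,\qquad R_j=D\sqrt{\ell_j},\qquad\vt_j=(D^3/L)^j,\qquad a_j=\kappa^{2/3}\vt_j,\qquad b_j=\kappa^{4/3}L^3\vt_j.
$$
Note that $1/\ell_j\leq\vt_j\leq L/\ell_j$, that $D^4\leq L$ and that $b_j\leq a_j\leq1$.

The {\it isolated system} consists of one cell, with drift $f_0$, and of finitely many particles which diffuse and die, with no births. We denote by $U_v$ its semigroup, and by $U^0_v$ the semigroup obtained by deleting the drift of the cell. Define $f_{j+1}=U^0_{\ell_{j+1}}f_j$. Explicitly, with $t_j=\ell_1+\dots+\ell_j$,
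$$
f_j(x,\omega)=\Lambda^{-1}\zeta_j*\omega(x),\qquad\zeta_j=\chi\nabla\phi*p_{t_j}*Q_{t_j}.
$$
Let $[z]_a$ be the projection of $z\in\R^2$ on the closed centered disc of radius $a$. We set $g_0=0$ and
\begin{align*}
\hat f_j(x,\omega)&=[f_j(x,\omega|_{\BB(x,R_j)})]_{a_j},&F_j&=\hat f_j+g_j,\\
\tilde F_{j+1}(x,\omega)&=U_{\ell_{j+1}}F_j(x,\omega|_{\BB(x,R_{j+1})}),&g_{j+1}&=[\tilde F_{j+1}-\hat f_{j+1}]_{b_{j+1}}.
\end{align*}
Thus $|F_j|\leq2a_j$. The functions $F_j$ and $g_j$ are translation invariant and depend only on $\omega|_{\BB(x,R_j)}$. Since $\phi$ is even, an induction shows that they are {\it odd}: they change sign when $\omega$ is reflected about $x$.

We denote by $\omega_{t,\ell}$ the configuration, at time $t+\ell$, of the particles that were already present at time $t$.

\begin{lemma}\label{lin}
For $j\leq J$, $\ell\geq0$ and any random point $x$ with $|x-X_t|\prec\sqrt{1+\ell}$,
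\begin{gather}
|f_j(x,\omega_{t,\ell})-\zeta_j*Q_\ell*\bar\nu_t(x)|\prec\kappa/\ell_j,\qquad|\zeta_j*Q_\ell*\bar\nu_t(x)|^2\prec G_t,\label{l1}\\
|f_j-\hat f_j|(x,\omega_{t,\ell})\prec G_t/a_j,\qquad|(\zeta_j-\zeta_0)*\bar\nu_t(X_t)|\prec\sqrt{\ell_j}\,G_t.\label{l2}
\end{gather}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{expo} to the particles born before $t$, taking for $f$ a coordinate of $\pm c\,\kappa\ell_j\zeta_j(y-\cdot)$, with $c$ small. By~\eqref{k1} we have $|f|\leq1$, so that $e^f-1-f\leq f^2$. By~\eqref{k1} and~\eqref{dens}, $\Lambda\langle Q_\ell*\bar\nu_t,f^2\rangle\leq C\log(1/\e)$. This proves the first bound when $x=y$ and $y-X_0$ is deterministic. It extends to a grid of $\BB(X_0,\e^{-3})$ of mesh $\e^k$, for any $k$. It then extends to this whole ball, because both terms have Lipschitz constants $\prec1/\e$.

For the second bound, the contribution of $c_0$ to the convolution is at most $C(1+t)^{-1/2}$. By~\eqref{k1}, that of the cells is at most $C\int_0^t\int(1+\ell+t-s+|x-y|^2)^{-3/2}\mu_s(\dd y)\dd s$. Replacing $x$ by $X_t$ costs a factor $\prec1$. We conclude by the Cauchy-Schwarz inequality, since $\int_0^t(1+s)^{-1}\dd s\prec1$.

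By~\eqref{k1}, the particles outside $\BB(x,R_j)$ contribute negligibly to $f_j$. By~\eqref{l1}, for $\eta$ small and up to a negligible term, $|f_j|\leq a_j/2+\e^{-\eta}\sqrt{G_t}$. Hence $(|f_j|-a_j)_+\prec G_t/a_j$, which is the third bound.

The last bound follows from~\eqref{k2}, except for the effect of the factor $e^{-\lambda\e t_j/\theta}$ in $\zeta_j$. This effect is $\prec\e\ell_j\sqrt{G_t}\leq C\sqrt{\ell_j}G_t$, because $\e\ell_j\leq1$ and $\e\leq CG_t$.
\end{proof}

By~\eqref{l1} with $j=\ell=0$,
\begin{equation}\label{triv}
|\dot I_t|\prec\kappa\qquad\text{and}\qquad|f_0(t)|\prec\kappa+\sqrt{G_t}.
\end{equation}
With the Cauchy-Schwarz inequality, this proves $(H_\e)$. It also proves $(H_1)$ when $\kappa\leq\e$. {\it We therefore assume from now on that $\Lambda\leq\e^{-2}$}, so that there are $\prec\e^{-3}$ particles.

The next lemma bounds the effect of one extra particle, measured by
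$$
\sens(F)=\sup_{x,\omega,y}|F(x,\omega+\delta_y)-F(x,\omega)|.
$$

\begin{lemma}\label{sensi}
For $j\leq J$ and $0\leq v\leq1/\e$, we have $\sens(U_vF_j)\prec\vt_j/\Lambda$.
\end{lemma}

\begin{proof}
Add a particle $Y$ to the isolated system, and first let it exert no force. It is then independent of the cell, and its density at time $u$ is at most $C/u$. Hence $\PP(|Y_v-X_v|<R_j)\leq CR_j^2/v$. Moreover, the relative entropy of this system with respect to the one in which $Y$ acts is at most
$$
\frac{\chi^2}{4\Lambda^2}\int_0^v\E|\nabla\phi(X_u-Y_u)|^2\dd u\leq\frac{C\log(1/\e)}{\Lambda^2}.
$$
By Pinsker's inequality,
\begin{equation}\label{s1}
\sens(U_vF_j)\prec\sens(F_j)\min(1,R_j^2/v)+a_j/\Lambda.
\end{equation}
It remains to check that $\sens(F_j)\prec\vt_j/\Lambda$, which is clear for $j=0$. The map $(z,z')\mapsto z'+[z-z']_b$ is $1$-Lipschitz in each variable. Hence, by~\eqref{k1} and~\eqref{s1},
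$$
\sens(F_{j+1})\leq\sens(\hat f_{j+1})+\sens(\tilde F_{j+1})\prec\frac1{\Lambda\ell_{j+1}^{3/2}}+\frac{D^2}L\sens(F_j)+\frac{a_j}\Lambda.
$$
Since $a_j\leq\vt_{j+1}$, the induction closes.
\end{proof}

The key point is that an odd local function is contracted by almost a factor $1/L$ from one scale to the next.

\begin{lemma}\label{symm}
For $j<J$ and $\ell=\ell_{j+1}$, we have $|U^0_\ell g_j(t)|\prec D^{-1}b_{j+1}(1+\ell^2\Lambda G_t)$.
\end{lemma}

\begin{proof}
We have $U^0_\ell g_j(t)=\E_tg_j(Z,\omega_{t,\ell})$, where $Z=X_t+\sqrt2(B_{t+\ell}-B_t)$. Given $\Ff_t$ and $Z$, the measure $\omega_{t,\ell}$ is made of independent points with densities bounded by $C/\ell$, and its intensity is $\pi_0=Q_\ell*\omega_t$. Put $\pi=\pi_0+1/\ell$ and $\BB=\BB(Z,R_j)$.

By~\eqref{roos}, the restriction of $\omega_{t,\ell}$ to $\BB$ is within $CR_j^2/\ell$, in total variation, of a Poisson process of intensity $\pi$. The latter is within $CR_j^2\sup_\BB|\nabla\sqrt\pi|$ of a Poisson process of constant intensity $\pi(Z)$. For this last process, $g_j(Z,\cdot)$ has mean zero because it is odd. We claim that
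\begin{equation}\label{sq}
\sup_\BB|\nabla\sqrt\pi|\prec1/\ell+\sqrt{\Lambda G_t}.
\end{equation}
The lemma follows, since $b_jR_j^2/\ell=b_{j+1}/D$.

Let $\bar\pi=\Lambda Q_\ell*\bar\nu_t$. For any positive measure $\xi$, the Cauchy-Schwarz inequality gives $|\nabla p_v*\xi|^2\leq(p_v*\xi)\big((|\nabla p_v|^2/p_v)*\xi\big)$, and the same holds for mixtures over $v$. Since $|\nabla p_v|^2/p_v\leq C(v+|x|^2)^{-2}$, and since the points of $\BB$ are at distance $\prec\sqrt\ell$ from $X_t$, we get
$$
|\nabla\bar\pi|^2\prec\Lambda G_t\,\bar\pi\quad\text{on }\BB.
$$
Next, if $|f|\leq1$, Lemma~\ref{expo} applied to $\pm uf$ for all dyadic $u\in[\e^2,1]$ gives
$$
|\langle\omega_t-\Lambda\bar\nu_t,f\rangle|\prec(1+\Lambda\langle\bar\nu_t,f^2\rangle)^{1/2}.
$$
We use this with small multiples of $\ell Q_\ell(y-\cdot)$ and of $\ell^{3/2}\nabla Q_\ell(y-\cdot)$, whose squares are at most $C\ell Q_\ell(y-\cdot)$. The grid argument of Lemma~\ref{lin} then yields
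$$
\ell|\pi_0-\bar\pi|+\ell^{3/2}|\nabla\pi_0-\nabla\bar\pi|\prec(1+\ell\bar\pi)^{1/2}\quad\text{on }\BB.
$$
Thus $\bar\pi\prec\pi$ and $|\nabla\pi|\prec\sqrt\pi\,(1/\ell+\sqrt{\Lambda G_t})$, which is~\eqref{sq}.
\end{proof}

\paragraph{The prediction errors.}
Put $\Theta=\kappa^{-2/3}L^4$ and
$$
\Gamma_j(t)=\ell_{j+1}(G_t+G_{t+\ell_{j+1}})+\int_t^{t+\ell_{j+1}}G_s\dd s.
$$
Our aim is the estimate
\begin{equation}
|\E_tF_j(t+\ell_{j+1})-F_{j+1}(t)|\prec\Theta\,\E_t\Gamma_j(t).\tag{$P_j$}
\end{equation}
We first show how it is used.

\begin{lemma}\label{tele}
Let $k\leq J$ and assume $(P_i)$ for all $i<k$. For $w\geq\ell_k$,
$$
\Big|\int_u^{u+w}(f_0-F_k)(t)\dd t\Big|\prec\kappa^{2/3}L^2\sqrt w+\Theta\ell_k\Jj,
$$
where $\Jj\geq0$ satisfies $\E_u\Jj\leq C\E_u\int_u^{u+w}G$ and $\|\Jj\|_q\leq C_q\|\int_u^{u+w}G\|_q$ for all $q\geq1$.
\end{lemma}

\begin{proof}
By~\eqref{l2}, $|f_0-F_0|(t)\prec\Theta G_t$. Let now $i<k$ and $\ell=\ell_{i+1}$. Up to an error $Ca_i\ell$, the integral $\int_u^{u+w}(F_i-F_{i+1})(t)\dd t$ equals
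$$
\int_u^{u+w-\ell}\big(F_i(t+\ell)-\E_tF_i(t+\ell)\big)\dd t+\int_u^{u+w-\ell}\big(\E_tF_i(t+\ell)-F_{i+1}(t)\big)\dd t.
$$
Cut the first integral into blocks of length $\ell$. The even blocks form martingale differences bounded by $4a_i\ell$, and so do the odd ones. By Azuma's inequality, this integral and the error are $\prec a_i\sqrt{w\ell}\leq\kappa^{2/3}L^2\sqrt w$. The second integral is controlled by $(P_i)$. We may therefore take
$$
\Jj=\int_u^{u+w}G_t\dd t+\sum_{i<k}\frac1{\ell_{i+1}}\int_u^{u+w-\ell_{i+1}}\E_t\Gamma_i(t)\dd t.
$$
The bounds on $\Jj$ follow from $\int_u^{u+w-\ell_{i+1}}\Gamma_i\leq3\ell_{i+1}\int_u^{u+w}G$ and from the dual Doob inequality.
\end{proof}

\begin{lemma}\label{pred}
Assume $(H_{\e h})$ for some $h\in[1,1/\e]$. Then $(P_j)$ holds whenever $\ell_{j+1}\leq h$.
\end{lemma}

\begin{proof}
We argue by induction on $j$, assuming $(P_i)$ for $i<j$. Put $\ell=\ell_{j+1}$. By $(H_{\e h})$ and~\eqref{ap1}, $\sup_{v\in[t,t+\ell]}|X_v-X_t|\prec\sqrt\ell$. Hence, outside a negligible event, the cell and all the particles move by less than $R_{j+1}/4$ during $[t,t+\ell]$.
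\vip
{\it Step 1.} We remove the births, by showing that
\begin{equation}\label{p1}
|\E_tF_j(t+\ell)-\tilde F_{j+1}(t)|+|\E_tF_j(t+\ell)-\E_tF_j(X_{t+\ell},\omega_{t,\ell})|\prec L^3\,\E_t\Gamma_j(t).
\end{equation}
Let $\BB=\BB(X_t,R_{j+1})$ and let $\Nn$ be the number of births in $\BB$ during $(t,t+\ell]$. By definition of $G$,
$$
\E_t\Nn=\frac\Lambda\theta\E_t\int_t^{t+\ell}\mu_v(\BB)\dd v\prec\Lambda R_{j+1}^4\E_tG_{t+\ell},\qquad\text{whence}\qquad\frac{\vt_j}\Lambda\E_t\Nn\prec L^3\,\E_t\Gamma_j(t).
$$
Let $\omega'_v$ be the configuration of the particles that are in $\BB$ at time $t$ or are born in $\BB$ afterwards. Outside a negligible event, the other particles stay at distance at least $R_{j+1}/2\geq R_j$ from the cell. They then do not affect $F_j(t+\ell)$. With Lemma~\ref{sensi}, this bounds the second term of~\eqref{p1}.

Since $\phi$ decays rapidly, $\int_t^{t+\ell}|f_0(X_v,\omega_v-\omega'_v)|^2\dd v$ is also negligible. By Girsanov's theorem and Pinsker's inequality, we may remove this part of the drift by a change of the conditional law given $\Ff_t$ which is negligible in total variation. This change does not affect the law of the clocks, so it modifies $\E_t\Nn$ by a negligible amount.

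Under the new law, $(X,\omega')$ evolves as the isolated system between births. Therefore $U_{t+\ell-v}F_j(X_v,\omega'_v)$, which starts from $\tilde F_{j+1}(t)$, is a martingale plus the sum of its $\Nn$ jumps at the birth times. Each of these jumps is $\prec\vt_j/\Lambda$ by Lemma~\ref{sensi}. This proves~\eqref{p1}.
\vip
{\it Step 2.} We replace the cell by a Brownian motion, by showing that
\begin{equation}\label{p2}
|\E_tF_j(X_{t+\ell},\omega_{t,\ell})-U^0_\ell F_j(t)|\prec a_j\Big(\kappa^{2/3}L^2+\Theta\,\E_t\int_t^{t+\ell}G_s\dd s\Big).
\end{equation}
For $q\geq0$, let $v_q=t+\ell-2^{-q}\ell$, $w_q=v_{q+1}-v_q$ and $Z_q=X_{v_q}+\sqrt2(B_{t+\ell}-B_{v_q})$. The increment $B_{t+\ell}-B_{v_{q+1}}$ has variance $w_q$ and is independent of $(\Ff_{v_{q+1}},\omega_{t,\ell})$. Hence, given $\Ff_t$, the laws of $(Z_q,\omega_{t,\ell})$ and $(Z_{q+1},\omega_{t,\ell})$ are at total variation distance at most $C\E_tA_q$, where
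$$
A_q=\frac1{\sqrt{w_q}}\Big|\int_{v_q}^{v_{q+1}}f_0(s)\dd s\Big|.
$$
We have $Z_q\to X_{t+\ell}$, and the total variation distance is lower semicontinuous. So the left-hand side of~\eqref{p2} is at most $Ca_j\sum_q\E_tA_q$.

Since $\sup_s|f_0(s)|\prec1/\e$, the sum of the terms with $q\geq\log^2(1/\e)$ is negligible. It suffices to bound each remaining term by the parenthesis in~\eqref{p2}. If $w_q<1$, \eqref{triv} gives $A_q\prec\kappa+(\int_t^{t+\ell}G)^{1/2}$, which is enough because $\sqrt z\leq\kappa^{2/3}+\kappa^{-2/3}z$. If $w_q\geq1$, choose $k$ with $\ell_k\leq\sqrt{w_q}<L\ell_k$. Then $k\leq(j+1)/2$, so $k\leq j$ and Lemma~\ref{tele} applies. It gives the bound, because $|F_k|\sqrt{w_q}\leq2\kappa^{2/3}L^2$.
\vip
{\it Step 3.} We show that the projection defining $g_{j+1}$ has little effect. Since $U^0_\ell f_j=f_{j+1}$, \eqref{l2} gives
$$
|U^0_\ell\hat f_j(t)-\hat f_{j+1}(t)|\prec G_t/a_j+G_t/a_{j+1}\leq2\kappa^{-2/3}\ell G_t.
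$$
We add this to~\eqref{p1}, \eqref{p2} and Lemma~\ref{symm}. Using $a_j\kappa^{2/3}L^2\leq b_{j+1}/D$ and $b_{j+1}\ell\Lambda\leq\Theta$, we find
$$
|\tilde F_{j+1}(t)-\hat f_{j+1}(t)|\prec b_{j+1}/D+\Theta\,\E_t\Gamma_j(t).
$$
As $D$ is a fixed positive power of $1/\e$, it follows that
$$
|\tilde F_{j+1}(t)-F_{j+1}(t)|=\big(|\tilde F_{j+1}(t)-\hat f_{j+1}(t)|-b_{j+1}\big)_+\prec\Theta\,\E_t\Gamma_j(t).
$$
Together with~\eqref{p1}, this is $(P_j)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{aver}]
We know $(H_\e)$. It suffices to deduce $(H_{\e Lh})$ from $(H_{\e h})$ for $h=1,L,\dots,L^{J-1}$. By $(H_\e)$ and a union bound over integer times, it is enough to prove that $|I_{u+w}-I_u|\prec\sqrt w/L$ for fixed $u$ and $1\leq w\leq Lh$.

If $\kappa^{5/6}\sqrt w<1$, \eqref{triv} gives $|I_{u+w}-I_u|\prec\kappa w\leq\kappa^{1/6}\sqrt w$. Otherwise, choose $k$ with $\ell_k\leq\kappa^{5/6}\sqrt w<L\ell_k$. Then $\ell_k\leq h$, so that Lemmas~\ref{pred} and~\ref{tele} apply. By~\eqref{ap1}, $\int_u^{u+w}G\prec L^2$, whence $\Jj\prec L^2$. Recall that $\dot I_t=f_0(t)-\zeta_0*\bar\nu_t(X_t)$. By Lemma~\ref{lin}, and since $|g_k|\leq b_k\leq\kappa/\ell_k$,
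$$
|F_k(t)-\zeta_0*\bar\nu_t(X_t)|\prec\kappa/\ell_k+\Theta\ell_kG_t.
$$
Altogether,
$$
|I_{u+w}-I_u|\prec\kappa^{2/3}L^2\sqrt w+\Theta\ell_kL^2+\frac{\kappa w}{\ell_k}\leq3\kappa^{1/6}L^6\sqrt w.
$$
In both cases we conclude because $\kappa\leq L^{-50}$.
\end{proof}

\section{From the two-species system to its limits}\label{slim}

We return to the original units. We take $m$ from Proposition~\ref{apriori}, and $r_0$ so small that $\Psi(\rho_t)\leq m/2$ on $[0,T]$. By Proposition~\ref{aver}, all the conclusions of Proposition~\ref{apriori} hold, and $\sup_t|I^1_t|\prec L^{-1}$.

\begin{proof}[Proof of Theorem~\ref{main}-(i)]
{\it Step 1.} For $r\geq0$, a family of measures $(\mu_t)$ and a time $\tau$, let
$$
V^r_t[\mu,\tau]=\chi\nabla Q_t*c_0+\chi\int_0^{\tau\wedge(t-r^2)_+}\nabla K_{t-s}*\mu_s\,\dd s.
$$
By~\eqref{ap2} and a dyadic decomposition,
\begin{equation}\label{near}
\E\int_0^T\!\!\int_{(t-r^2)_+}^t\frac{\dd s\,\dd t}{(\e+t-s+|X^1_t-X^2_s|^2)^{3/2}}\leq Cr^{\gamma-1}+C\sqrt\e.
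\end{equation}
For $r>0$ fixed, the kernels $\nabla K_{t-s}$ with $t-s\geq r^2$ are uniformly bounded and Lipschitz. With~\eqref{k1} and~\eqref{near}, this yields
\begin{equation}\label{appr}
\limsup_{\e\to0}\,\E\int_0^T|\beta^1_t-V^r_t[\mu^{(1)},\tau](X^1_t)|\dd t\leq Cr^{\gamma-1}.
\end{equation}
When $N\to\infty$, we may replace $\mu^{(1)}$ by $\mu^N$ in~\eqref{appr}.
\vip
{\it Step 2.} Since $X^1$ is tight, so is $(\mu^N,\tau)$, see~\cite[Proposition~2.2]{Sz}. Let $(\mu,\tau_\infty)$ be a limit in law along a subsequence. Clearly $\mu_0=\rho_0$. For $\varphi\in C^3_c(\R^2)$, set
$$
\Xi^r_t(\mu,\tau)=\langle\mu_t-\mu_0,\varphi\rangle-\int_0^t\langle\mu_s,\Delta\varphi+\nabla\varphi\cdot V^r_s[\mu,\tau]\rangle\dd s,
$$
which is bounded and continuous in $(\mu,\tau)$ if $r>0$. Apply It\^o's formula to $\varphi(X^i_t-I^i_t)$ and average over $i$. The martingale term is $O(N^{-1/2})$ in $L^2$. We may then replace $X^i-I^i$ by $X^i$, because $\sup|I^i|\prec L^{-1}$ and $\int_0^T|\beta^i|\prec1$. By~\eqref{appr}, $\E|\Xi^r_t(\mu,\tau_\infty)|\leq Cr^{\gamma-1}$.

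Let $\varpi_t(r)=\sup_x\mu_t(\BB(x,r))$. By~\eqref{ap3} and the portmanteau theorem,
$$
\E[\varpi_t(r)^3]\leq\E\,\mu_t^{\otimes3}(\{|x-y|+|x-z|<5r\})\leq Cr^{7/2}.
$$
Covering the plane with balls of radius $\sqrt w$ gives $\|\nabla K_w*\mu_s\|_\infty\leq Cw^{-3/2}\varpi_s(\sqrt w)$. The norm of this variable in $L^3(\PP)$ is thus at most $Cw^{-11/12}$, which is integrable at $0$. Consequently $V=V^0[\mu,\tau_\infty]$ a.s. belongs to $L^3([0,T],L^\infty)$, and we can let $r\to0$. We find that a.s., $\partial_t\mu=\Delta\mu-\nabla\cdot(\mu V)$ in the weak sense.
\vip
{\it Step 3.} For $t\leq\tau_\infty$, let $e_t=\sup_{s\leq t}\|\mu_s-\rho_s\|_{TV}$. Since $\|\nabla K_w\|_1\leq Cw^{-1/2}$, we have $\|V_t-\bar\beta_t\|_1\leq Ce_t$. We write $\mu V-\rho\bar\beta=(\mu-\rho)V+\rho(V-\bar\beta)$ and recall that $\rho$ is bounded. Duhamel's formula gives
$$
\|\mu_t-\rho_t\|_{TV}\leq C\int_0^t(t-s)^{-1/2}(1+\|V_s\|_\infty)e_s\,\dd s.
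$$
By H\"older's inequality, $e_t^3\leq C\int_0^t(1+\|V_s\|_\infty)^3e_s^3\,\dd s$. By Gronwall's lemma, $\mu_t=\rho_t$ on $[0,\tau_\infty]$.
\vip
{\it Step 4.} The map $\Psi$ is continuous, so $\Psi(\mu^N_\tau)$ converges in law to $\Psi(\rho_{\tau_\infty})\leq m/2$. But $\Psi(\mu^N_\tau)\geq m$ on $\{\tau<T\}$. Hence $\PP(\tau=T)\to1$, and $(\mu^N_t)_{t\leq T}\to(\rho_t)_{t\leq T}$ in probability. Since the limit does not depend on the subsequence, this holds for the whole sequence.

By~\eqref{appr}, and since $\|V^r_t[\rho,T]-\bar\beta_t\|_\infty\leq Cr$, we get $\int_0^T|\beta^1_t-\bar\beta_t(X^1_t)|\dd t\to0$ in probability. Thus $X^1$ solves the equation defining $\bar X^1$, up to a forcing term that tends to $0$ uniformly. Osgood's lemma gives~\eqref{conv}. The stopped and the original systems coincide on $\{\tau=T\}$, so~\eqref{conv} holds for both. Finally, $\mu^N\to\Q$ by exchangeability and the law of large numbers for the $\bar X^i$.
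\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}-(ii)]
Tightness follows from Proposition~\ref{apriori}. Consider a limit point of $((X^i,B^i)_{i\leq N},\tau)$ for the stopped system. As usual, the $B^i$ remain independent Brownian motions in the filtration generated by the $X^i$, the $B^i$ and $(t\wedge\tau)_{t\geq0}$. By~\eqref{appr}, the limit satisfies
$$
\E\Big[1\wedge\sup_t\Big|X^i_t-X^i_0-\sqrt2B^i_t-\int_0^tV^r_s[\mu^{(i)},\tau](X^i_s)\dd s\Big|\Big]\leq Cr^{\gamma-1}.
$$
By Fatou's lemma, it also satisfies~\eqref{near} with $\e=0$. The integrals in~\eqref{1S} therefore converge absolutely, and letting $r\to0$ gives~\eqref{1S} on $[0,\tau]$.

Suppose now that a limit point is given for each $N$. The variable $1\wedge\sup_t|X^1_{t\wedge\tau}-\bar X^1_t|$ is a continuous function of $(X^1_{\cdot\wedge\tau},B^1)$, and $\{\tau=T\}$ is closed. We can thus select $(M_N,\e_N)$ in the approximating sequence, with $\e_N\leq1/N$, so that the mean of this variable and $\PP(\tau<T)$ are, for the limit point, at most $1/N$ larger than for the two-species system. We conclude by (i).
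\end{proof}

\section{Optimality of the exponent}\label{sopt}

\begin{proof}[Proof of Theorem~\ref{opt}]
Suppose that~\eqref{conv} holds. We may assume that $T$ is as small as we wish. We condition on the event that cell $1$ emits nothing before $T$, which has probability $e^{-T/\theta}$. Then~\eqref{conv} and Lemma~\ref{expo} still hold, and $\omega$ is independent of $(X_0,B)$.

We use microscopic units, without stopping the emission. Put $t_1=T/\e$ and $k=2\alpha/(\alpha-1)>2$, so that $\Lambda^k$ is of order $\e^2$ and $\theta\geq2(k+1)$. We set
$$
\Phi_t=\phi*\omega_t(X_t),\qquad\Nn_t=\omega_t(\BB(X_t,2)),\qquad\av[\xi]=\e\int_0^{t_1}\E\xi_t\,\dd t.
$$
We define $\nabla\Phi_t$, $\Delta\Phi_t$, etc.\ by differentiating $\phi$, and we write $\sum|\nabla\phi|^2$ for $|\nabla\phi|^2*\omega_t(X_t)$, and similarly for other functions. A direct computation shows that $|\nabla^2\phi|\geq2\phi$ everywhere, and that for some $\phi_1>0$,
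\begin{equation}\label{bump}
\Delta\phi\geq\phi\quad\text{and}\quad|\nabla\phi|^2\leq2\phi\Delta\phi\qquad\text{on }\{\phi\leq\phi_1\}.
\end{equation}
Between births and deaths, It\^o's formula gives
\begin{equation}\label{ito}
\dd\Phi_t=\Big[\Big(1+\frac1\theta\Big)\Delta\Phi_t+\frac\chi\Lambda|\nabla\Phi_t|^2\Big]\dd t+\dd\mathcal M_t,\qquad\dd\langle\mathcal M\rangle_t=2\Big[|\nabla\Phi_t|^2+\frac1\theta\sum|\nabla\phi|^2\Big]\dd t.
\end{equation}
We will show that $\av[\Phi]\to0$, and then that this is impossible.
\vip
{\it Step 1.} Let $\BB$ be a ball of radius $3$. Lemma~\ref{expo} with $e^f=1+\1_\BB/(\Lambda\log(1/\e))$ and~\eqref{dens} give $\PP(\omega_t(\BB)\geq q)\leq C(\Lambda\log(1/\e))^q$. We cover $\BB(X_0,\e^{-3})$ by polynomially many such balls, and recall that there are $\prec1/\e$ particles. We find an integer $n_0$, depending only on $\alpha$, such that
\begin{equation}\label{count}
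\sup_t\E[\Nn_t^4\1_{\{\Nn_t>n_0\}}]\leq C\e.
\end{equation}

{\it Step 2.} We show that $\av[\Delta\Phi]\to0$. Let $y=\Lambda\sqrt\e\,e_i$, where $e_i$ is a basis vector, and let $d_t=f_0(X_t,\omega_t)-f_0(X_t+y,\omega_t)$. Then $|d_t|\leq C\sqrt\e\Nn_t$, whence $\E\int_0^{t_1}|d_t|^2\dd t\leq C$.

The process $X+y$ solves the same equation as $X$, with the additional drift $d$. Moreover, the laws of $X_0+y$ and $X_0$ are at total variation distance $o(1)$. We use Girsanov's theorem and the entropy inequality
\begin{equation}\label{ent}
\PP_1(A)\log(1/\PP_2(A))\leq H(\PP_1|\PP_2)+\log2.
\end{equation}
They show that any sequence of events of vanishing probability for $(\omega,X)$ also has vanishing probability for $(\omega,X+y)$.

Now~\eqref{conv} implies that
$$
\sqrt\e\int_0^{t_1}\Big(f_0(X_t,\omega_t)-\sqrt\e\,\bar\beta_{\e t}(\sqrt\e X_t)\Big)\dd t\to0\quad\text{in probability.}
$$
The same is therefore true for $X+y$. Subtracting, we get $\sqrt\e\int_0^{t_1}d_t\dd t\to0$ in probability, and also in $L^1$ since this variable is bounded in $L^2$. By Taylor's formula, $d_t=-\chi\sqrt\e\,\partial_i\nabla\Phi_t+O(\Lambda\e\Nn_t)$. Taking the $i$-th coordinate and summing over $i=1,2$ proves the claim.
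\vip
{\it Step 3.} We show that $\av[\Phi]\to0$. Births, and deaths near the cell, occur at a total rate at most $C\Lambda+C\e\Nn_t$. By~\eqref{count}, they contribute $o(1)$ to the averaged It\^o formulas below, and so do the boundary terms. By~\eqref{ito} and Step~2, $\av[|\nabla\Phi|^2]=o(\Lambda)$. It\^o's formula for $|\nabla\Phi|^2$ then gives
$$
\frac2\theta\av\Big[\sum|\nabla^2\phi|^2\Big]\leq C\av\big[\Nn|\nabla\Phi|+\Lambda^{-1}\Nn|\nabla\Phi|^2\big]+o(1).
$$
The right-hand side tends to $0$ by~\eqref{count}, because $\e/\Lambda\to0$. Since $\Phi^2\leq\Nn\sum\phi^2\leq\Nn\sum|\nabla^2\phi|^2$, the claim follows.
\vip
{\it Step 4.} Let $\Phi_*=(k+1)\Lambda/\chi$ and $S=\inf\{t:\Phi_t\geq2\Phi_*\}$. We show that $\PP(S\leq t_1/2)\to1$.

Before $S$, we have $\Delta\Phi\geq0$ by~\eqref{bump}. Births increase $\Phi$, and deaths decrease it by at most $C\Phi_*$ in total, on average. Integrating~\eqref{ito} on $[0,S\wedge t_1)$, we get $\Lambda^{-1}\E\int_0^{S\wedge t_1}|\nabla\Phi|^2\dd t\leq C\Lambda$. In other words, $\E\int_0^{S\wedge t_1}|f_0(t)|^2\dd t\leq C$.

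By Girsanov's theorem and~\eqref{ent}, we may thus assume that until $S$, the cell follows a Brownian path $Z$ that is independent of the initial particles. Condition on $Z$, with $\sup_t|Z_t|\leq A/\sqrt\e$. For a given initial particle, count the integer times in $[t_1/4,t_1/2]$ at which it is alive and within distance $1/2$ of $Z$. By heat kernel bounds, this count has mean at least $c_A>0$ and second moment at most $C\log(1/\e)$. It is therefore positive with probability at least $c'_A/\log(1/\e)$. There are of the order of $N=\e^{-1/\alpha}$ independent initial particles, so such a meeting occurs with probability tending to $1$. A meeting forces $S\leq t_1/2$, and $A$ is arbitrary.
\vip
{\it Step 5.} Let $S'$ be the first time after $S$ at which either $\Phi\leq\Phi_*$, or a particle dies within distance $1$ of the cell. By~\eqref{count}, the probability of such a death before $t_1$ is at most $1/4$ if $T$ is small. By~\eqref{ito}, the drift of $W=\Phi^{-k}$ is
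$$
k\Phi^{-k-1}\Big[-\Big(1+\frac1\theta\Big)\Delta\Phi+\frac{k+1}{\theta\Phi}\sum|\nabla\phi|^2+\Big(\frac{k+1}\Phi-\frac\chi\Lambda\Big)|\nabla\Phi|^2\Big].
$$
On $[S,S')$, the last term is nonpositive, and so are the jumps of $W$. If $\Phi\leq\phi_1$, then~\eqref{bump} and $\theta\geq2(k+1)$ show that the bracket is at most $-\Phi/\theta$. Hence the drift of $W$ on $[S,S')$ is always at most $C\Nn-cW$, for some $c>0$. This has two consequences.

First, by optional stopping, the probability that $S\leq t_1/2$ and that $\Phi$ reaches $\Phi_*$ at a time $S'\leq t_1$, without such a death, is at most
$$
\Phi_*^k\big((2\Phi_*)^{-k}+Ct_1\big)\leq1/4+C\e.
$$
The event $E=\{S\leq t_1/2,\ S'>t_1\}$ thus has probability at least $1/2-o(1)$.

Second, It\^o's formula for $e^{ct}W_t$ gives, for $t\in[3t_1/4,t_1]$,
$$
\E[W_t\1_E]\leq e^{-ct_1/4}\Phi_*^{-k}+C\leq C'.
$$
By Markov's inequality, $\E\Phi_t$ is bounded from below on this interval. This contradicts Step~3.
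\end{proof}

\appendix
\section{Technical lemmas}\label{app}

\begin{lemma}
For all integers $k,q\geq0$, there is $C$ such that for all $\e>0$, $v,w\geq0$ and $x\in\R^2$,
\begin{gather}
|\nabla^k\phi_\e*p_v(x)|\leq C(\e+v)^{-1-k/2}\Big(1+\frac{|x|^2}{\e+v}\Big)^{-q},\label{k1}\\
|\nabla\phi_\e*(p_{v+w}-p_v)(x)|\leq C\sqrt w\,(\e+v+|x|^2)^{-2}.\label{k2}
\end{gather}
\end{lemma}

\begin{proof}
By scaling, it suffices to prove~\eqref{k1} when $\e+v=1$. One of $\e$ and $v$ is then at least $1/2$, so the Fourier transforms $\hat\phi(\sqrt\e\xi)e^{-v|\xi|^2}$ form a bounded family in the Schwartz class, which gives~\eqref{k1}. Next, put $s=\e+v+|x|^2$. By~\eqref{k1} with $k=1$ and $k=3$, and since $\partial_vp_v=\Delta p_v$, the left-hand side of~\eqref{k2} is at most $C\min(s^{-3/2},ws^{-5/2})\leq C\sqrt w\,s^{-2}$.
\end{proof}

\begin{lemma}\label{ball}
Let $0<\alpha'<\alpha<d\leq4$. There are $\delta'>0$ and $C$ with the following property. Let $Z=Z_s+W+A$ be an $\R^d$-valued process on $[s,t]$, with $Z$, $W$ and $A$ adapted. Assume that for $s\leq u<v\leq t$, the increment $W_v-W_u$ is a centered Gaussian vector independent of $\Ff_u$, whose covariance lies between $(v-u){\rm Id}$ and $6(v-u){\rm Id}$. Assume also that $\E_u|A_v-A_u|^{10}\leq(\delta'\sqrt{v-u})^{10}$. Then, for all $r>0$,
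$$
\PP(|Z_t|\leq r\,|\,\Ff_s)\leq C\,\frac{r^{\alpha'}(r\vee\sqrt{t-s})^{\alpha-\alpha'}}{(t-s+|Z_s|^2)^{\alpha/2}}.
$$
In particular, this probability is at most $C(r/\sqrt{t-s})^{\alpha'}$.
\end{lemma}

\begin{proof}
Let $\psi_r(z)=(r^2+|z|^2)^{-\alpha/2}$ and $R\geq2$. We claim that, if $w/2\leq v-u\leq w$,
\begin{equation}\label{one}
\E_u\psi_{\sqrt w/R}(Z_v)\leq(C_0+C_R\delta')\psi_{\sqrt w}(Z_u),
\end{equation}
where $C_0$ does not depend on $R$. By scaling, we may take $w=1$. Write $z=Z_u$, and let $W'$ and $A'$ be the increments of $W$ and $A$ over $[u,v]$. Since $\alpha<d$, we have $\E_u\psi_{1/R}(z+W')\leq\E_u|z+W'|^{-\alpha}\leq C_0\psi_1(z)$. Since $|\nabla\psi_{1/R}|\leq C_R\psi_1$,
$$
|\psi_{1/R}(z+W'+A')-\psi_{1/R}(z+W')|\leq C_R|A'|(1+|A'|+|W'|)^\alpha\psi_1(z).
$$
The Cauchy-Schwarz inequality then gives~\eqref{one}.

Choose $R$ with $2C_0\leq R^{\alpha-\alpha'}$, and then $\delta'\leq1$ with $C_R\delta'\leq C_0$. Set $r_k=R^{-k}\sqrt{t-s}$. We apply~\eqref{one} successively between the times $t-r_0^2,\dots,t-r_k^2$ and $t$, and obtain
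$$
\E_s\psi_{r_{k+1}}(Z_t)\leq R^{(k+1)(\alpha-\alpha')}\psi_{r_0}(Z_s).
$$
Take the smallest $k\geq0$ such that $r_{k+1}\leq r$. The conclusion follows from the bound $\1_{\{|z|\leq r\}}\leq Cr^\alpha\psi_{r_{k+1}}(z)$.
\end{proof}

\small
\begin{thebibliography}{99}
\bibitem{BJW} D. Bresch, P.-E. Jabin, Z. Wang, Mean field limit and quantitative estimates with singular attractive kernels, Duke Math. J. 172 (2023).
\bibitem{BK} J. Bricmont, A. Kupiainen, Random walks in space time mixing environments, J. Stat. Phys. 134 (2009).
\bibitem{CC} V. Calvez, L. Corrias, The parabolic-parabolic Keller-Segel model in $\R^2$, Commun. Math. Sci. 6 (2008).
\bibitem{CM} K. Carrapatoso, S. Mischler, Uniqueness and long time asymptotics for the parabolic-parabolic Keller-Segel equation, Comm. Partial Differential Equations 42 (2017).
\bibitem{CWY} L. Chen, S. Wang, R. Yang, Mean-field limit of a particle approximation for the parabolic-parabolic Keller-Segel model, arXiv:2209.01722.
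\bibitem{EKY} L. Erd\H os, A. Knowles, H.-T. Yau, Averaging fluctuations in resolvents of random band matrices, Ann. Henri Poincar\'e 14 (2013).
\bibitem{FJ} N. Fournier, B. Jourdain, Stochastic particle approximation of the Keller-Segel equation and two-dimensional generalization of Bessel processes, Ann. Appl. Probab. 27 (2017).
\bibitem{FP} N. Fournier, J. Printems, Absolute continuity for some one-dimensional processes, Bernoulli 16 (2010).
\bibitem{FT1} N. Fournier, M. Toma\v sevi\'c, Particle approximation of the doubly parabolic Keller-Segel equation in the plane, J. Funct. Anal. 285 (2023).
\bibitem{FT2} N. Fournier, M. Toma\v sevi\'c, Asymptotics of a two-species particle system associated to the doubly parabolic Keller-Segel equation in the plane, arXiv:2607.25986.
\bibitem{HYCZ} J. Hu, Y. Yang, L. Chen, Z. Zhang, Quantitative propagation of chaos for the parabolic-parabolic Keller-Segel system with an algebraic time cutoff, arXiv:2612.30574.
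\bibitem{JTT} J.-F. Jabir, D. Talay, M. Toma\v sevi\'c, Mean-field limit of a particle approximation of the one-dimensional parabolic-parabolic Keller-Segel model without smoothing, Electron. Commun. Probab. 23 (2018).
\bibitem{KS} E. F. Keller, L. A. Segel, Initiation of slime mold aggregation viewed as an instability, J. Theoret. Biol. 26 (1970).
\bibitem{NSS} T. Nagai, T. Senba, T. Suzuki, Chemotactic collapse in a parabolic system of mathematical biology, Hiroshima Math. J. 30 (2000).
\bibitem{Ro} B. Roos, Refined total variation bounds in the multivariate and compound Poisson approximation, ALEA 14 (2017), arXiv:1509.04167.
\bibitem{St} A. Stevens, The derivation of chemotaxis equations as limit dynamics of moderately interacting stochastic many-particle systems, SIAM J. Appl. Math. 61 (2000).
\bibitem{Sz} A.-S. Sznitman, Topics in propagation of chaos, Lecture Notes in Math. 1464, Springer, 1991.
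\bibitem{TT} D. Talay, M. Toma\v sevi\'c, A new McKean-Vlasov stochastic interpretation of the parabolic-parabolic Keller-Segel model: the one-dimensional case, Bernoulli 26 (2020).
\bibitem{Ta} Y. Tardy, Weak convergence of the empirical measure for the Keller-Segel model in both subcritical and critical cases, Electron. J. Probab. 29 (2024).
\end{thebibliography}

\end{document}
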